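\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\l{\langle}
\def\r{\rangle}
\def\de{\partial}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\V{{\mathbb V}}
\def\A{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\TT{{\mathcal T}}
\def\ZZ{{\mathcal Z}}
\def\Gr{{\mathfrak G}}
\def\HS{{\mathfrak S_2}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

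\title{Optimal dimension estimates for Voigt models in fluid dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension of the global attractor of the three-dimensional Navier-Stokes-Voigt equations in a
bounded domain, as a function of the Grashof number $\Gr$ and the regularization length $\alpha$. We prove
an upper bound of order $\Gr^{3/2}+\alpha^{-3/5}\Gr^{6/5}$. We then construct smooth forces for which the
dimension is at least of order $\Gr^{3/2}$. Thus, for every domain and every $\alpha>0$, the largest
dimension grows exactly like $\Gr^{3/2}$ as $\Gr\to\infty$, with constants independent of $\alpha$.
In a ball, the two bounds match as soon as $\alpha$ exceeds a fixed multiple of the Kolmogorov length.
This improves estimates of Coti Zelati and Gal and of Ilyin, Kalantarov and Zelik, and settles the
question of the optimal power of $\Gr$.
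\end{abstract}

\maketitle

\section{Introduction}

\noindent The number of degrees of freedom of a turbulent flow is commonly identified with the dimension of
its global attractor. In three dimensions, the argument of Kolmogorov and Landau suggests that this number
is at most of order $\Gr^{3/2}$, where $\Gr$ is the Grashof number. For the Navier-Stokes equations only
conditional versions of this statement are available \cite{T}. The Navier-Stokes-Voigt (NSV) equations,
studied by Oskolkov \cite{Osk}, are a globally well-posed regularization at a length scale $\alpha$ which has
the same stationary solutions. They possess a global attractor $\A_\alpha$, so that the prediction can be
tested rigorously.

Let us review the known bounds, for $\alpha\le1\le\Gr$ and a domain of unit size. Kalantarov and Titi
\cite{KT} gave an estimate growing like $\alpha^{-6}$. Coti Zelati and Gal \cite{CZG} proved that the fractal
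dimension of $\A_\alpha$ is at most of order $\alpha^{-3}\Gr^6$, and asked about optimality in terms of $\Gr$.
Ilyin and Zelik \cite{IZ} lowered this to $\min\{\alpha^{-3}\Gr^2,\alpha^{-3/2}\Gr^4\}$. The best results we
know are those of Ilyin, Kalantarov and Zelik \cite{IKZ}, who obtained $\alpha^{-3}\Gr^{3/2}$ in general and
$\alpha^{-12/13}\Gr^{18/13}$ when $\alpha^3\Gr^2\ll1$.\footnote{In the first theorem of the arXiv version
of \cite{IKZ}, the latter bound is displayed as $(G_1G^3)^{6/13}$, with $G_1\sim\alpha^2$. This quantity tends
to zero with $\alpha$, and we take $G_1$ to be a misprint for $G_1^{-1}$.} They point out that no lower
bounds are known. They also expect the multi-vortex method of \cite{KISZ} to give a lower bound of order
$\Gr$, which would leave a gap.

This article has three aims: (a) to prove, for all values of the parameters, that
\begin{equation}\label{eq:intro}
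\dim_F\A_\alpha\le C\big(\Gr^{3/2}+\alpha^{-3/5}\Gr^{6/5}\big);
\end{equation}
(b) to show that in a ball the order $\Gr^{3/2}$ is attained whenever $\Gr\ge C\alpha^{-2}$, which is, up to a
constant, the whole range in which the first term of \eqref{eq:intro} dominates; (c) to show that it is attained
in every bounded domain, for every $\alpha$ and all large $\Gr$, with a constant independent of $\alpha$.
All three results concern no-slip boundary conditions and the usual Grashof number, defined by the
$L^2$-norm of the force.

For (a), we use the trace formula and the inequalities for orthonormal families that also underlie
\cite{IZ,IKZ}. The gain comes from estimating the density of the family by the dissipation alone. We do so by
Rumin's method \cite{Ru} (see also \cite{Fr}), which gives the inequality of Lieb and Thirring \cite{LT} and
one of Cwikel-Lieb-Rozenblum type at the same time.

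For (b), we follow Babin and Vishik \cite{BV} in looking for an equilibrium with many unstable directions. Ours
is a large multiple of one of the compactly supported steady Euler flows discovered by Gavrilov \cite{Gav}.
The instability is of the short-wave type familiar from \cite{FV,LH}; for the Euler equations near Gavrilov's
flows, this type of instability was recently studied by Dai \cite{Dai}. Here we need to count true
eigenvalues. This is possible because the Voigt term makes short waves dispersive, so that those of
extremal frequency are trapped near a single circle. The count uses an idea of Kahan \cite{Ka} on nearly
Hermitian matrices.

For (c), the rotational symmetry is lost, and the spectrum of a non-normal operator may be very sensitive to
small perturbations. We therefore treat the size of the vortex and the viscosity as complex parameters and
use subharmonicity, in the spirit of Vesentini \cite{Ve} and Herman \cite{He}.

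We do not determine the true order of the dimension when $\alpha^2\Gr\ll1$. We do show that the second term of
\eqref{eq:intro}, written with the $H^{-1}$-norm of the force, is the best that the trace formula can give
in a wide range of parameters.

Section 2 fixes the setting, and Section 3 contains the upper bound. In Section 4 we count the unstable
modes of a vortex ring, and in Section 5 we derive the lower bounds. Two lemmas on compact operators are
proved in the appendix.

\section{Abstract setting}

\subsection{The fluid equations}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$. For $\nu,\alpha>0$ and a time-independent force
$f\in L^2(\Omega)^3$, the NSV system is
\begin{equation}\label{eq:NSV}
\begin{cases}
u_t-\alpha^2\Delta u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\\
\div u=0,\qquad u|_{\de\Omega}=0.
\end{cases}
\end{equation}

\subsection{Mathematical setting}
We write $\|\cdot\|_q$ for the $L^q$-norm and $(w,v)=\int w\cdot\bar v\,\d x$; the dot product is always
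bilinear. As usual, $\H$ and $\V$ are the closures of the solenoidal test fields in $L^2$ and $H^1$, and $P$ is
the Leray projection. We let $A$ be the Stokes operator, $\lambda_1$ its first eigenvalue,
$B(u,v)=P[(u\cdot\nabla)v]$ and $g=Pf$. The norm dual to $\|\nabla\cdot\|_2$ on $\V^*$ is $\|\cdot\|_*$.
Following \cite{CZG}, we call $\V_\alpha$ the space $\V$ with the norm
$\|u\|_{\V_\alpha}^2=\|u\|_2^2+\alpha^2\|\nabla u\|_2^2$. Then \eqref{eq:NSV} becomes
\begin{equation}\label{eq:abs}
(I+\alpha^2A)\dot u+\nu Au+B(u,u)=g.
\end{equation}
The dimensionless parameters are $\alpha^2\lambda_1$ and the two Grashof numbers
$$
\Gr=\frac{\|g\|_2}{\nu^2\lambda_1^{3/4}},\qquad \Gr_*=\frac{\|g\|_*}{\nu^2\lambda_1^{1/4}}\le\Gr .
$$
By scaling, in all proofs we take $\nu=1$ and dilate $\Omega$ as convenient. The letters $c,C$ denote positive
constants that depend at most on the shape of $\Omega$. A dependence on $\alpha$ is shown by a subscript.

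Eigenvalues are counted with algebraic multiplicity. The singular numbers of a compact operator $\TT$ are
$s_j(\TT)$, and $\mathfrak S_q$ are the Schatten classes. If $\HH$ is self-adjoint and compact and $\BB$ is compact,
then any $n$ nonzero eigenvalues of $-i\HH+\BB$ satisfy
\begin{equation}\label{eq:kyfan}
\sum_{j=1}^n\Re\mu_j\le\sum_{j=1}^ns_j(\BB),
\end{equation}
as one sees by taking the trace over a corresponding invariant subspace.

\subsection{The dynamical system and its attractor}
Equation \eqref{eq:abs} is an ordinary differential equation in $\V_\alpha$ with a quadratic right-hand side.
It generates a smooth semigroup with a global attractor $\A_\alpha$ \cite{KT,CZG}. We denote by $\dim_H$ and
$\dim_F$ the Hausdorff and fractal dimensions in $\V_\alpha$. With $\nu=1$, the energy identity gives
\begin{equation}\label{eq:mean}
\limsup_{t\to\infty}\sup_{u(0)\in\A_\alpha}\frac1t\int_0^t\|\nabla u(s)\|_2^2\,\d s\le\|g\|_*^2 .
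\end{equation}
The linearization at $u$ is $L(u)w=-(I+\alpha^2A)^{-1}[Aw+B(u,w)+B(w,u)]$. Put
$$
\Lambda_n=\limsup_{t\to\infty}\sup_{u(0)\in\A_\alpha}\frac1t\int_0^t\sup_{\{\phi_j\}}\sum_{j=1}^n
\l L(u(s))\phi_j,\phi_j\r_{\V_\alpha}\,\d s,
$$
where $\phi_1,\dots,\phi_n$ runs over the orthonormal families in $\V_\alpha$. We use two classical facts.
\begin{itemize}
\item[(D1)] If $Y>0$, $\Lambda_j\le Y$ for all $j$, and $\Lambda_n\le-Y$, then $\dim_F\A_\alpha\le2n$. This is
the Constantin-Foias-Temam volume contraction theorem \cite[Chapter V, Theorem 3.3]{T}.
\item[(D2)] If $u$ is an equilibrium and $L(u)$ has $n$ eigenvalues with positive real part, then
$\dim_F\A_\alpha\ge\dim_H\A_\alpha\ge n$. Indeed, $L(u)+\alpha^{-2}I$ is compact, and $\A_\alpha$ contains the
local unstable manifold associated with these eigenvalues \cite{BV}.
\end{itemize}

\section{Upper bounds on the dimension}

\noindent Our first theorem requires no relation between the parameters.

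\begin{theorem}\label{thm:upper}
For every $\alpha>0$ and every $g\in\H$,
\begin{equation}\label{eq:upper}
\dim_F\A_\alpha\le C\Big[\Gr_*^{3/2}+(\alpha^2\lambda_1)^{-3/10}\,\Gr_*^{6/5}\Big].
\end{equation}
In particular, the same bound holds with $\Gr$ in place of $\Gr_*$.
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}\label{lem:rumin}
Let $\phi_1,\dots,\phi_n$ be orthonormal in $\V_\alpha$. Set $\rho=\sum_j|\phi_j|^2$ and
$T=\sum_j\|\nabla\phi_j\|_2^2$. Then
$$
\int_\Omega\max\big\{\rho^{5/3},\,\alpha\rho^2,\,\alpha^4\rho^3\big\}\,\d x\le4T .
$$
\end{lemma}

\begin{proof}
Extend $\phi_j$ by zero to $\R^3$, and split it into the parts $\phi_j^{<k}$ and $\phi_j^{>k}$ with frequencies
$|\xi|<k$ and $|\xi|\ge k$. Bessel's inequality for the scalar product $(w,v)+\alpha^2(\nabla w,\nabla v)$,
applied to each of the three components, gives
$$
\sum_j|\phi_j^{<k}(x)|^2\le\frac3{(2\pi)^3}\int_{|\xi|<k}\frac{\d\xi}{1+\alpha^2|\xi|^2}
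\le\frac14\min\{k^3,\alpha^{-2}k\}.
$$
For $k\le k(x):=\max\{\rho(x)^{1/3},\alpha^2\rho(x)\}$, the right-hand side is at most $\rho(x)/4$. For such
$k$, the triangle inequality yields $\sum_j|\phi_j^{>k}(x)|^2\ge\rho(x)/4$. By Plancherel's theorem,
$$
T=\int_{\R^3}\int_0^\infty2k\sum_j|\phi_j^{>k}(x)|^2\,\d k\,\d x\ge\frac14\int_\Omega\rho\,k(x)^2\,\d x
=\frac14\int_\Omega\max\{\rho^{5/3},\alpha^4\rho^3\}\,\d x .
$$
It remains to observe that $\alpha\rho^2=(\rho^{5/3})^{3/4}(\alpha^4\rho^3)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Normalize $|\Omega|=1$ and let $K=\|g\|_*$. There is an equilibrium $\bar u$ with $\|\nabla\bar u\|_2\le K$,
and $|(B(w,\bar u),w)|\le CK\|\nabla w\|_2^2$. Hence $\A_\alpha=\{\bar u\}$ for small $K$, and we may assume
$K\ge c$.

In the notation of Lemma \ref{lem:rumin},
$$
\sum_{j=1}^n\l L(u)\phi_j,\phi_j\r_{\V_\alpha}=-T-\sum_{j=1}^n(B(\phi_j,u),\phi_j)
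\le-T+\int_\Omega|\nabla u|\rho\,\d x .
$$
The last integral is at most $\|\nabla u\|_2\|\rho\|_2$, and $\|\rho\|_2\le\|\rho\|_3$. The lemma gives
$\|\rho\|_2\le(4T/\alpha)^{1/2}$ and $\|\rho\|_3\le(4T/\alpha^4)^{1/3}$. By Young's inequality,
$$
\sum_{j=1}^n\l L(u)\phi_j,\phi_j\r_{\V_\alpha}\le-\frac T2
+2\min\big\{\alpha^{-1}\|\nabla u\|_2^2,\ \alpha^{-2}\|\nabla u\|_2^{3/2}\big\}.
$$
Set $Y=2\min\{\alpha^{-1}K^2,\alpha^{-2}K^{3/2}\}$. From \eqref{eq:mean} and H\"older's inequality in time,
$\Lambda_j\le Y$ for every $j$. Orthonormality and the lemma also give
$$
n=\int_\Omega\rho\,\d x+\alpha^2T\le(4T)^{3/5}+\alpha^2T .
$$
Thus, if $n\ge(16Y)^{3/5}+4\alpha^2Y$, every orthonormal family has $T\ge4Y$, and so $\Lambda_n\le-Y$. By (D1),
$$
\dim_F\A_\alpha\le2+16\,\alpha^{-3/5}K^{6/5}+16\,K^{3/2}.
$$
Since $K\ge c$, this proves \eqref{eq:upper}.
\end{proof}

\begin{remark}
By \eqref{eq:mean}, the mean dissipation rate per unit volume is at most $C\nu^3\lambda_1^2\Gr^2$. The
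corresponding Kolmogorov length is $(\lambda_1\Gr)^{-1/2}$. The term $\Gr^{3/2}$ dominates exactly when $\alpha$
exceeds this length.
\end{remark}

\section{Unstable modes of a vortex ring}

\noindent We now turn to the spectral problem behind the lower bounds.

\subsection{The linearized operator}
For a domain $D$ and $\kappa\ge0$, let $X=X(D,\kappa)$ be the completion of the complex solenoidal test fields
in $D$ with respect to
$$
\l w,v\r_X=\kappa^2(w,v)+(\nabla w,\nabla v).
$$
Given a real solenoidal field $U\in C_0^\infty(D)^3$ and a number $\tau$, we set
$\LL_Uw=(U\cdot\nabla)w+(w\cdot\nabla)U$ and define an operator $\KK$ on $X$ by
\begin{equation}\label{eq:K}
\l\KK w,v\r_X=\tau\kappa^2(w,v)-(\LL_Uw,v).
\end{equation}
We split it as $\KK=-i\HH+\BB$, where $\HH$ is self-adjoint and
$$
\l\HH w,v\r_X=-i((U\cdot\nabla)w,v),\qquad\l\BB w,v\r_X=\tau\kappa^2(w,v)-((w\cdot\nabla)U,v).
$$
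These operators are compact if $D$ is bounded, and also if $D=\R^3$ and $\kappa=0$.

Suppose that $D=\Omega$, $\kappa=1/\alpha$, $\tau>0$, and that $U$ is a steady Euler flow. Then $B(U,U)=0$, so
$u=U/\tau$ is an equilibrium of \eqref{eq:abs} for the force $f=-\Delta U/\tau$. Comparing the definitions, we find
$L(u)=\alpha^{-2}(\tau^{-1}\KK-I)$. By (D2),
\begin{equation}\label{eq:index}
\dim_H\A_\alpha\ge\#\{\text{eigenvalues $\mu$ of $\KK$ with }\Re\mu>\tau\}.
\end{equation}

Let $\OO=\{|x|<2\}$. In the rest of this section we consider the two cases
$$
\text{(I)}\quad D=\OO,\ \kappa>0;\qquad\qquad\text{(II)}\quad D=\R^3,\ \kappa=0,
$$
and all constants are absolute. Our goal is the following count.

\begin{proposition}\label{prop:count}
There are a steady Euler flow $U\in C_0^\infty(\OO)^3$ and constants $c_0,\eps_0>0$ with the following property.
In either case, if $N$ is an integer and
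$$
N\ge\eps_0^{-1},\qquad\kappa\le\eps_0N,\qquad0\le\tau\kappa^2\le\eps_0,
$$
then $\KK$ has at least $c_0N^3$ eigenvalues with $\Re\mu\ge c_0N^{-2}$.
\end{proposition}

\subsection{The choice of the ring}
We use cylindrical coordinates $(r,\theta,z)$, and identify a vector with its components in the frame
$e_r,e_\theta,e_z$. We write $Ja=e_z\times a$, $\tilde\nabla=(\de_r,\de_z)$ and $\tilde U=(U_r,U_z)$.

Gavrilov \cite[Sections 2--4]{Gav} constructed a function $p(r,z)$, analytic near $(1,0)$ and even in $z$, and a
function $\beta$, analytic near $0$, such that
$$
p=\tfrac12\big((r-1)^2+z^2\big)+O\big((|r-1|+|z|)^3\big),\qquad\beta(s)=s+O(s^2),
$$
and such that the following holds. For small $s_0>0$ and any smooth $\omega$ supported in $[s_0,2s_0]$, the field
\begin{equation}\label{eq:gav}
U=\frac{\omega(p)}r\Big(-\de_zp\,e_r-\sqrt{\beta(p)}\,e_\theta+\de_rp\,e_z\Big),
\end{equation}
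extended by zero, is a smooth steady Euler flow, and $|U|^2=3p\,\omega(p)^2$. (We have reversed the sign of his
velocity field.) It is supported near the unit circle. The component $U_r$ is odd in $z$, while $U_\theta$ and
$U_z$ are even. Define
$$
V=\frac1{r^2}-\frac{U_\theta}r-\frac{|\tilde U|^2}4 .
$$

\begin{lemma}\label{lem:ring}
One can choose $\omega$ and a point $x_0=(r_0,0)$ of the $(r,z)$ half-plane so that the following hold.
\begin{itemize}
\item[(i)] $V(x_0)=0$, and $r^2V$ has a positive lower bound outside each neighborhood of $x_0$.
\item[(ii)] Let $\xi_0=r_0^{-1}e_\theta+\frac12U_z(x_0)e_z$, and let $M$ be the matrix
$$
Ma=(a\cdot\nabla)U+\Big(\frac{U_\theta}r-\frac2{r^2}\Big)Ja,\qquad\text{evaluated at }x_0 .
$$
There is a unit vector $e_\perp$, orthogonal to $e_r$ and $\xi_0$, such that
$$
e_r\cdot Me_r=e_\perp\cdot Me_\perp=0,\qquad e_r\cdot Me_\perp>0,\qquad e_\perp\cdot Me_r>0 .
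$$
\end{itemize}
\end{lemma}

\begin{proof}
Take $\omega\ge0$, and put $Q=|U|$ and
$$
\Psi=r(Q+U_\theta)=\omega(p)\big(r\sqrt{3p}-\sqrt{\beta(p)}\big).
$$
On a small level curve $\{p=s\}$, the coordinate $r$ attains its maximum $r_+(s)>1$ only at $z=0$. The function
$r_+(s)\sqrt{3s}-\sqrt{\beta(s)}$ is smooth and positive for small $s>0$. Choose $\omega$ so that its product
with this function has maximum $2$, attained at a single point. Then $\Psi\le2$, with equality at a single point
$x_0=(r_0,0)$, and $r_0>1$. Assertion (i) follows from
$$
r^2V=\Big(1-\frac\Psi2\Big)\Big(1+\frac{r(Q-U_\theta)}2\Big).
$$

On the line $z=0$, near $r_0$, we have
$$
U_r=0,\qquad U_\theta=-Qy,\qquad U_z=Q\sqrt{1-y^2},\qquad y=\frac1r\sqrt{\frac{\beta(p)}{3p}} .
$$
Let a prime denote $\de_r$. As $s_0\to0$, we have $y(r_0)\to1/\sqrt3$ and $y'(r_0)\to-1/\sqrt3$. We fix $s_0$
so small that $0<y<1$, $y'<0$ and $\de_z^2p>0$ at $x_0$. Since $\Psi=rQ(1-y)$ has the maximum $2$ at $x_0$, at
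that point
\begin{equation}\label{eq:crit}
\frac2r=Q(1-y),\qquad Q'+\frac Qr=\frac{Qy'}{1-y}.
\end{equation}
The first identity shows that $Ma=(a\cdot\nabla)U-(Q/r)Ja$, and that we may take
$$
\sqrt2\,e_\perp=\sqrt{1+y}\,e_\theta-\sqrt{1-y}\,e_z .
$$
Using the parity of $U$ in $z$, we compute
$$
Me_r=\Big(U_\theta'-\frac Qr\Big)e_\theta+U_z'e_z,\qquad Me_\theta=\frac{Q(1+y)}r\,e_r,\qquad
Me_z=-\frac{\omega\,\de_z^2p}r\,e_r .
$$
Hence $e_r\cdot Me_r=0$, and $Me_\perp$ is a positive multiple of $e_r$. Finally, by the second identity in
\eqref{eq:crit},
$$
\sqrt2\,e_\perp\cdot Me_r=-\sqrt{1+y}\,\Big(Q'+\frac Qr+\frac{Qy'}{1+y}\Big)
=-\frac{2Qy'\sqrt{1+y}}{1-y^2}>0 .\qedhere
$$
\end{proof}

From now on, $U$ is this flow, and $0\le\tau\kappa^2\le1$.

\subsection{Azimuthal decomposition}
The space $X$ is the orthogonal sum of the subspaces $X_m$, $m\in\mathbb Z$, consisting of the fields
$$
w=\e^{im\theta}\big(a_re_r+a_\theta e_\theta+a_ze_z\big),\qquad a=a(r,z).
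$$
These subspaces are invariant under $\KK$, $\HH$ and $\BB$, and we mark the restrictions by a subscript $m$.
We take $m\ge2$ and put $h=1/m$. All integrals are with respect to Lebesgue measure in $\R^3$.

On the amplitude $a$, the derivative $\de_\theta$ acts as $im+J$. Therefore
\begin{equation}\label{eq:cyl}
|\nabla w|^2=|\tilde\nabla a|^2+\frac{|(im+J)a|^2}{r^2},\qquad
(U\cdot\nabla)w\ \text{ has amplitude }\ \tilde U\cdot\tilde\nabla a+\frac{U_\theta}r(im+J)a .
\end{equation}
Since $|(im+J)a|\ge(m-1)|a|$, it follows that
\begin{equation}\label{eq:norms}
\|a/r\|_2\le2h\|w\|_X,\qquad\|w\|_{L^2(\OO)}\le4h\|w\|_X,\qquad\|\HH_m\|\le Ch,\qquad\|\BB_m\|\le Ch^2 .
\end{equation}
Completing the square with the help of \eqref{eq:cyl}, we obtain for $w\in X_m$
\begin{equation}\label{eq:square}
\begin{aligned}
h^2\|w\|_X^2-h\l\HH w,w\r_X={}&h^2\kappa^2\|w\|_2^2+\big\|\big(-ih\tilde\nabla-\tfrac12\tilde U\big)a\big\|_2^2\\
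&+\int V|a|^2\,\d x+O(h)\,h^2\|w\|_X^2 .
\end{aligned}
\end{equation}
In case (II), the terms containing $\kappa$ are absent.

By \eqref{eq:square}, the spectrum of $\HH_m$ lies below $h+O(h^2)$. The next lemma shows that the eigenvalues of
$\KK_m$ whose frequency is near this edge stay away from the imaginary axis.

\begin{lemma}\label{lem:gap}
There is $\eps\in(0,\frac12)$ such that, if $h$, $h\kappa$ and $\tau\kappa^2$ are at most $\eps$, then $\KK_m$ has
no eigenvalue $\mu=h^2\sigma-ihE$ with $|\sigma|\le\eps$ and $E\ge1-\eps$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of eigenpairs $(\mu,w)$ along which $h$, $h\kappa$, $\tau\kappa^2$ and $\sigma$ tend
to zero and $\liminf E\ge1$. We omit the index, and normalize $h\|w\|_X=1$.

\emph{Step 1: concentration.} The imaginary part of $\mu\|w\|_X^2=\l\KK w,w\r_X$, together with
\eqref{eq:norms}, gives $E=h\l\HH w,w\r_X+O(h)$. The left-hand side of \eqref{eq:square} is thus $1-E+O(h)$.
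The first three terms on the right are nonnegative, so they tend to zero and $E\to1$. By Lemma
\ref{lem:ring}(i),
\begin{equation}\label{eq:conc}
a/r\to0\ \text{ in $L^2$ outside each neighborhood of $x_0$},\qquad
\big\|\big(-ih\tilde\nabla-\tfrac12\tilde U\big)a\big\|_2\to0 .
\end{equation}
Let $\NN'\Subset\NN\Subset\OO\setminus\{r=0\}$ be two solid tori around the circle $\{r=r_0,\ z=0\}$. Let
$\Sigma$ be a constant matrix and $\chi(r,z)$ a smooth function on $\overline{\NN'}$. The field $v$ with amplitude
$\chi\Sigma a$ satisfies, by \eqref{eq:conc} and $U_r(x_0)=0$,
\begin{equation}\label{eq:div}
-ih\div v=\e^{im\theta}\chi\,\xi_0\cdot\Sigma a+o(1)\qquad\text{in }L^2(\NN').
\end{equation}
Taking $\chi=1$ and $\Sigma=I$, we get $\xi_0\cdot a\to0$ in $L^2(\NN')$.

\emph{Step 2: the pressure.} By de Rham's theorem, there is $q\in L^2_{\rm loc}(D)$ such that
\begin{equation}\label{eq:eig}
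\mu(\kappa^2-\Delta)w-\tau\kappa^2w+\LL_Uw+\nabla q=0 .
\end{equation}
We may assume that $q$ is $\e^{im\theta}$ times a function of $(r,z)$. Let $v\in H^1_0(\NN)^3$ have azimuthal
frequency $m$. Then $\kappa\|v\|_2\le Ch\kappa\|\nabla v\|_2$. Moreover, $|\mu|\,\|w\|_X$ and $\|w\|_{L^2(\OO)}$ are
bounded. Testing \eqref{eq:eig} with $v$ and integrating the transport term by parts, we obtain
$|(q,\div v)|\le C\|\nabla v\|_2$. Fields of other azimuthal frequencies do not contribute, so
$\|\nabla q\|_{H^{-1}(\NN)}\le C$. Since $q$ has zero mean on $\NN$, the Ne\v cas inequality gives
$\|q\|_{L^2(\NN)}\le C$.

The divergence of \eqref{eq:eig} reads $-\Delta q=2\div((w\cdot\nabla)U)$. By the Caccioppoli inequality,
$\|\nabla q\|_{L^2(\NN')}\le C$. As $|\nabla q|\ge m|q|/r$, we conclude that
\begin{equation}\label{eq:press}
\|q\|_{L^2(\NN')}\le Ch .
\end{equation}

\emph{Step 3: an indefinite energy identity.} Take $\Sigma=e_r\otimes e_\perp+e_\perp\otimes e_r$, and a real
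cutoff $\chi\ge0$ supported in $\NN'$ and equal to $1$ near $x_0$. We test \eqref{eq:eig} with the field $v$ of
amplitude $\chi\Sigma a$, and take real parts.

Since $\Sigma\xi_0=0$, relations \eqref{eq:div} and \eqref{eq:press} give $(q,\div v)=o(1)$. Also,
$\tau\kappa^2(w,v)=o(1)$ and $h^2\sigma\l w,v\r_X=o(1)$. We are left with
\begin{equation}\label{eq:left}
hE\Im\l w,v\r_X+\Re(\LL_Uw,v)=o(1).
\end{equation}
The matrix $\Sigma$ is real and symmetric, so $b\cdot\Sigma\bar b$ is real for every complex vector $b$. By
\eqref{eq:conc}, $a\to0$ in $L^2$ on the support of $\nabla\chi$, while $h\tilde\nabla a$ is bounded in $L^2$.
Using $(im+J)^*(im+J)=m^2-2imJ-J^2$, we find
$$
h\Im\l w,v\r_X=-\Re\int\frac{2\chi}{r^2}\,Ja\cdot\Sigma\bar a\,\d x+o(1).
$$
Similarly, by \eqref{eq:cyl} and $\div U=0$,
\begin{align*}
\Re((U\cdot\nabla)w,v)&=-\frac12\int(U\cdot\nabla\chi)\,a\cdot\Sigma\bar a\,\d x
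+\Re\int\frac{\chi U_\theta}r\,Ja\cdot\Sigma\bar a\,\d x\\
&=\Re\int\frac{\chi U_\theta}r\,Ja\cdot\Sigma\bar a\,\d x+o(1).
\end{align*}
We insert these formulas in \eqref{eq:left}, and use \eqref{eq:conc} to freeze the coefficients at $x_0$. The
result is
$$
\Re\int\chi\,Ma\cdot\Sigma\bar a\,\d x=o(1).
$$
By Step 1, $a=a_1e_r+a_2e_\perp+o(1)$ in $L^2(\NN')$. Lemma \ref{lem:ring}(ii) turns the last relation into
$$
\int\chi\Big[(e_\perp\cdot Me_r)|a_1|^2+(e_r\cdot Me_\perp)|a_2|^2\Big]\d x=o(1),
$$
where both coefficients are positive. Together with \eqref{eq:conc}, this shows that $\|w\|_{L^2(\OO)}\to0$.
But then $|h\l\HH w,w\r_X|\le C\|w\|_{L^2(\OO)}\to0$, which contradicts $E\to1$.
\end{proof}

\subsection{Counting the eigenvalues}
We keep $\eps$ as in Lemma \ref{lem:gap}, and begin with the self-adjoint part.

\begin{lemma}\label{lem:weyl}
If $h$ and $h\kappa$ are small enough, $\HH_m$ has at least $cm^2$ eigenvalues that are not less than
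$(1-\eps/2)h$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be small and $h\ll\gamma^2$. Within distance $\gamma$ of $x_0$ we can place at least
$c\gamma^4m^2$ disjoint squares of side $h/\gamma$. On each of them take a rescaled copy $\varphi(r,z)$ of a fixed
bump function, with $\|\varphi\|_2=1$. Then $\|(h\tilde\nabla)^k\varphi\|_2\le C\gamma^k$ for $k=1,2$. With
$\zeta=U_z(x_0)/2$, the field
$$
w=-ih\operatorname{curl}\big(\e^{im(\theta+\zeta z)}\varphi\,e_r\big)\in X_m
$$
has amplitude $a=\e^{im\zeta z}\big[(\zeta\varphi-ih\de_z\varphi)e_\theta-r^{-1}\varphi\,e_z\big]$. Hence
$c\le\|a\|_2\le C$ and $\|(-ih\tilde\nabla-\frac12\tilde U)a\|_2\le C\gamma$. Moreover, $V\le C\gamma$ on the
support of $a$. By \eqref{eq:norms} and \eqref{eq:square},
$$
\l\HH w,w\r_X\ge h\big(1-C\gamma-Ch^2\kappa^2\big)\|w\|_X^2 .
$$
Since the supports are disjoint, the same inequality holds on the span of these fields. We fix $\gamma$ small in
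terms of $\eps$, and apply the min-max principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $\iota:X\to L^2(\OO)^3$ be the restriction map. It factors through $H^1(\OO)^3$ with a norm independent of
$\kappa$, so $s_j(\iota)\le Cj^{-1/3}$. We have $\BB=\iota^*(\tau\kappa^2-\nabla U)\iota$, where $\nabla U$
stands for $w\mapsto(w\cdot\nabla)U$. In particular,
\begin{equation}\label{eq:sB}
s_j(\BB)\le Cj^{-2/3}.
\end{equation}
The map $\iota$ is the orthogonal sum of its restrictions $\iota_m$, and $\|\iota_m\|\le4/m$. Therefore
$$
\sum_{m\ge N}\|\BB_m\|_\HS^2\le C\sum_{m\ge N}\|\iota_m\|_{\mathfrak S_4}^4
\le C\sum_{j\ge1}\min\{N^{-4},j^{-4/3}\}\le\frac CN .
$$
Thus $\|\BB_m\|_\HS\le Ch$ for at least half of the integers $m\in[N,2N)$. Fix such an $m$. If $\eps_0$ is small,
Lemmas \ref{lem:gap} and \ref{lem:weyl} apply.

Put $F(t)=(t-(1-\eps)h)_+$. Lemma \ref{lem:weyl} gives $\|F(\HH_m)\|_\HS\ge c$. Next we claim that
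\begin{equation}\label{eq:rev}
\Re\Tr\big(F(\HH_m)\BB_m\big)\ge0 .
\end{equation}
Rotation by $\pi$ about the $x_1$-axis sends $U$ to $-U$. Composed with complex conjugation, it gives an
antiunitary involution of $X_m$ that commutes with $\HH_m$ and anticommutes with
$\iota_m^*(\nabla U)\iota_m$. Hence the trace of $F(\HH_m)\iota_m^*(\nabla U)\iota_m$ is purely imaginary. The
remaining contribution $\tau\kappa^2\Tr(F(\HH_m)\iota_m^*\iota_m)$ is nonnegative, and \eqref{eq:rev} follows.

Let $\mu_j$ be the eigenvalues of $\KK_m$ for which $F_j:=F(-\Im\mu_j)>0$. By \eqref{eq:norms} and Lemma
\ref{lem:gap},
$$
F_j\le Ch,\qquad\eps h^2\le|\Re\mu_j|\le Ch^2 .
$$
Lemma \ref{lem:kahan} and \eqref{eq:rev} give, for small $h$,
$$
\sum_jF_j^2\ge c,\qquad\sum_jF_j\Re\mu_j\ge-Ch^2 .
$$
Let $S_\pm$ be the sum of the $F_j$ with $\pm\Re\mu_j>0$. Then $S_++S_-\ge c/h$ and $CS_+-\eps S_-\ge-C$. So
$S_+\ge c/h$ for small $h$. Since $F_j\le Ch$, at least $cm^2$ eigenvalues of $\KK_m$ satisfy
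$\Re\mu_j\ge\eps h^2$. Summing over the admissible values of $m$ completes the proof.
\end{proof}

\section{Lower bounds on the dimension}

\noindent We can now show that the leading term in Theorem \ref{thm:upper} is attained.

\begin{theorem}\label{thm:lower}
There is $c>0$, depending only on the shape of $\Omega$, with the following property. For every $\alpha>0$
there is $G_0$ such that, for each $G\ge G_0$, some solenoidal force $f\in C_0^\infty(\Omega)^3$ with $\Gr\le G$
satisfies
$$
\dim_F\A_\alpha\ge\dim_H\A_\alpha\ge c\,G^{3/2}.
$$
If $\Omega$ is a ball, one can take $G_0=C\big(1+(\alpha^2\lambda_1)^{-1}\big)$, and $f$ is a multiple of a field
that does not depend on $\alpha$ or $G$.
\end{theorem}

Combining Theorems \ref{thm:upper} and \ref{thm:lower}, we obtain the exact order of growth.

\begin{corollary}
For every $\alpha>0$ and every $G\ge\max\{G_0,(\alpha^2\lambda_1)^{-1}\}$,
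$$
c\,G^{3/2}\le\sup_{\Gr\le G}\dim_H\A_\alpha\le\sup_{\Gr\le G}\dim_F\A_\alpha\le C\,G^{3/2},
$$
where $c$ and $C$ are independent of $\alpha$. The same holds with $\Gr_*$ in place of $\Gr$.
\end{corollary}

\subsection{The ball}
Let $\Omega=\OO$, $\kappa=1/\alpha$ and $f=-\Delta U/\tau$. Choose $\tau=C/G$ so that $\Gr=G$, and let $N$ be the
integer part of $(c_0/2\tau)^{1/2}$. If $G\ge C(1+\kappa^2)$ with $C$ large enough, the hypotheses of Proposition
\ref{prop:count} hold. Since $c_0N^{-2}>\tau$, inequality \eqref{eq:index} gives
$\dim_H\A_\alpha\ge c_0N^3\ge cG^{3/2}$. This proves Theorem \ref{thm:lower} for a ball.

\subsection{General domains}
Assume that $\Omega$ contains the unit ball, and fix $\kappa=1/\alpha$. For $0<\delta<\frac12$, the field
$U_\delta(x)=\delta^{-1}U(x/\delta)$ is a steady Euler flow with compact support in $\Omega$. We write
$\KK_{\delta,\tau}$ for the operator \eqref{eq:K} on $X(\Omega,\kappa)$ associated with $U_\delta$, and
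$\KK_\infty$ for the operator of case (II). The first step is to connect these operators by a holomorphic
family.

\begin{lemma}\label{lem:family}
There are an absolute constant $\delta_0\in(0,\frac12)$ and a family $\TT(\delta)$ of compact operators on
$X(\R^3,0)$, holomorphic near $\{|\delta|\le\delta_0\}$, such that:
\begin{itemize}
\item[(i)] $\TT(0)=\KK_\infty$, and $s_j(\TT(\delta)-\KK_\infty)\le C_\alpha j^{-5/6}$ for $|\delta|\le\delta_0$;
\item[(ii)] for $0<\delta\le\delta_0$, the operators $\TT(\delta)$ and $\KK_{\delta,0}$ have the same nonzero
eigenvalues, with the same multiplicities.
\end{itemize}
\end{lemma}

\begin{proof}
In $\R^3$, the operator $(\kappa^2+A)^{-1}P$ is convolution with
\begin{equation}\label{eq:Gamma}
\Gamma_\kappa(x)=(\nabla\otimes\nabla-I\Delta)\frac{1-\e^{-\kappa|x|}}{4\pi\kappa^2|x|}
=\frac1{4\pi}\sum_{k\ge0}\frac{(-1)^{k+1}\kappa^k}{(k+2)!}(\nabla\otimes\nabla-I\Delta)|x|^{k+1}.
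\end{equation}
We use the series to define $\Gamma_\kappa$ for all complex $\kappa$. Then $\Gamma_0$ is the Stokes kernel, and
$\delta\,\Gamma_\kappa(\delta x)=\Gamma_{\kappa\delta}(x)$ for $\delta>0$.

In $\Omega$, write the distribution kernel of $(\kappa^2+A)^{-1}P$ as $\Gamma_\kappa(x-y)+\RR(x,y)$. By symmetry
of the two operators, $\RR(y,x)=\RR(x,y)^{T}$. In the variable $x$, the columns of $\RR$ solve
$(\kappa^2-\Delta)v+\nabla q=0$, $\div v=0$. The pressure $q$ is harmonic, and so
$$
\Delta_x(\Delta_x-\kappa^2)\RR=\Delta_y(\Delta_y-\kappa^2)\RR=0\qquad\text{in }\Omega\times\Omega .
$$
Apply the splitting $I=\kappa^{-2}\Delta+(I-\kappa^{-2}\Delta)$ in both variables. This writes $\RR$ as a sum of
four terms $\RR'$, each satisfying $(\Delta_x+\Delta_y)\RR'=k\kappa^2\RR'$ for some $k\in\{0,1,2\}$. The function
$\RR'(x,y)\cos(\sqrt k\,\kappa t)$ is then harmonic in the unit ball of $\R^7$. Hence $\RR$ is smooth, and extends
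holomorphically to a complex ball around the origin whose radius is an absolute constant.

It follows that, for an absolute $\delta_0$, the kernel
$$
Z_\delta(x,y)=\Gamma_{\kappa\delta}(x-y)-\Gamma_0(x-y)+\delta\,\RR(\delta x,\delta y),\qquad x,y\in\OO,
$$
is holomorphic in $|\delta|<2\delta_0$. It is solenoidal in $x$ and vanishes for $\delta=0$. In \eqref{eq:Gamma},
the term $k=1$ is constant, and the terms $k\ge2$ have second derivatives that are $O(|x|^{-1})$, hence locally
square integrable. So the integral operators $\ZZ(\delta)$ with kernels $Z_\delta$ form a holomorphic family of
Hilbert-Schmidt operators from $L^2(\OO)^3$ to $H^2(\OO)^3$.

Let $W$ be the space of solenoidal fields in $H^1(\OO)^3$. The embedding $H^2(\OO)\subset H^1(\OO)$ has singular
numbers $O(j^{-1/3})$. Therefore $\ZZ(\delta):L^2(\OO)^3\to W$ has singular numbers at most $C_\alpha j^{-5/6}$ for
$|\delta|\le\delta_0$. Fix a bounded linear extension operator $\mathrm{Ext}:W\to X(\R^3,0)$. One is obtained by
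extending in $H^1$ and correcting the divergence in an annulus with the Bogovskii operator. Since
$\KK_\infty=-\Gamma_0*\LL_U$, we set
$$
\TT(\delta)=\KK_\infty-\mathrm{Ext}\,\ZZ(\delta)\LL_U=-\big(\Gamma_0*{}+\mathrm{Ext}\,\ZZ(\delta)\big)\LL_U .
$$
The map $\LL_U$ is bounded from $X(\R^3,0)$ to $L^2(\OO)^3$, so (i) holds.

For (ii), recall that exchanging the two factors of a product preserves its nonzero eigenvalues and their
multiplicities. The field $\LL_Uw$ depends only on $w|_\OO$. Hence $\TT(\delta)$ has the same nonzero eigenvalues
as $-\LL_U(\Gamma_0*{}+\ZZ(\delta))$ on $L^2(\OO)^3$. On the other hand, $\KK_{\delta,0}$ is the composition of
the maps
$$
w\mapsto\LL_U\big(w(\delta\,\cdot)\big)\in L^2(\OO)^3,\qquad
\psi\mapsto-(\kappa^2+A)^{-1}P\big(\delta^{-2}\psi(\cdot/\delta)\big).
$$
Composing them in the other order gives $-\LL_U$ applied to the integral operator with kernel
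$\delta\,\Gamma_\kappa(\delta x-\delta y)+\delta\,\RR(\delta x,\delta y)=\Gamma_0(x-y)+Z_\delta(x,y)$. This is the
same operator on $L^2(\OO)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\eta>0$ be small. For a compact operator $\TT$ with eigenvalues $\mu_j$, put
$$
\Phi(\TT)=\sum_j(\Re\mu_j-2\eta)_+ .
$$
Proposition \ref{prop:count} in case (II), with $N$ the integer part of $(c_0/3\eta)^{1/2}$, gives
$\Phi(\KK_\infty)\ge c\,\eta^{-1/2}$.

\emph{Step 1: the size of the ring.} By \eqref{eq:kyfan}, \eqref{eq:sB} and Lemma \ref{lem:family}(i), for all
complex $|\delta|\le\delta_0$,
$$
\Phi(\TT(\delta))\le\sup_{n\ge0}\big(Cn^{1/3}+C_\alpha n^{1/6}-2\eta n\big)\le C\eta^{-1/2}+C_\alpha\eta^{-1/5}.
$$
If $\eta$ is small in terms of $\alpha$, the right-hand side is at most $2C\eta^{-1/2}$. We apply Lemma
\ref{lem:sub} to $z\mapsto\TT(\delta_0z)$, and then Lemma \ref{lem:family}(ii). This gives an absolute constant
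$\delta_1>0$ and a real $\delta\in[\delta_1,\delta_0]$ such that
$$
\Phi(\KK_{\delta,0})\ge c\,\eta^{-1/2}.
$$
We fix this $\delta$.

\emph{Step 2: the viscosity.} The family $\KK_{\delta,\tau}$ is affine in $\tau$, and
$\|\KK_{\delta,\tau}-\KK_{\delta,0}\|\le|\tau|$. The embedding $X(\Omega,\kappa)\subset L^2(\Omega)^3$ has singular
numbers at most $Cj^{-1/3}$, uniformly in $\kappa$, and $\|\nabla U_\delta\|_\infty\le C\delta_1^{-2}$. By
\eqref{eq:kyfan}, for complex $|\tau|\le\eta$, any $n$ nonzero eigenvalues of $\KK_{\delta,\tau}$ satisfy
\begin{equation}\label{eq:sumn}
\sum_{j=1}^n\Re\mu_j\le Cn^{1/3}+\eta n .
\end{equation}
Hence $\Phi(\KK_{\delta,\tau})\le C\eta^{-1/2}$ in this disc. Applying Lemma \ref{lem:sub} to
$z\mapsto\KK_{\delta,\eta z}$, we find a real $\tau\in[c\eta,\eta]$ with
$\Phi(\KK_{\delta,\tau})\ge c\,\eta^{-1/2}$.

\emph{Step 3: conclusion.} Let $n$ be the number of eigenvalues of $\KK_{\delta,\tau}$ with $\Re\mu>2\eta$. By
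\eqref{eq:sumn}, $c\,\eta^{-1/2}\le\Phi(\KK_{\delta,\tau})\le Cn^{1/3}$. Since $2\eta>\tau$, inequality
\eqref{eq:index} shows that the force $f=-\Delta U_\delta/\tau$ has
$$
\dim_H\A_\alpha\ge n\ge c\,\eta^{-3/2}.
$$
As $\delta\ge\delta_1$ and $\tau\ge c\eta$, its Grashof number is at most $C_1/\eta$, where $C_1$ is independent of
$\alpha$. The choice $\eta=C_1/G$ concludes the proof.
\end{proof}

\subsection{Further comments}
When $\alpha$ lies below the Kolmogorov length, the second term in \eqref{eq:upper} dominates. The next statement
shows that no better estimate of the numbers $\Lambda_n$ in terms of $\Gr_*$ can remove it.

\begin{proposition}\label{prop:trace}
Let $CG^{-2}\le\alpha\lambda_1^{1/2}\le cG^{-1/2}$. There is a smooth force with $\Gr_*\le G$ such that
$\Lambda_n>0$ for all $1\le n\le c\,(\alpha^2\lambda_1)^{-3/10}G^{6/5}$.
\end{proposition}

\begin{proof}
Normalize $\lambda_1=1$, and fix two disjoint balls in $\Omega$. The symmetric part of $\nabla U$ is traceless and
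not identically zero, so it has a negative eigenvalue at some point. A solenoidal wave packet polarized along the
eigenvector gives a real $\varphi\in C_0^\infty(\OO)^3$ with $\|\varphi\|_2^2+\|\nabla\varphi\|_2^2=1$ and
$((\varphi\cdot\nabla)U,\varphi)<0$. Choose $R$ so that $-R((\varphi\cdot\nabla)U,\varphi)=2$.

Let $N\ge1$ be the integer part of $c\alpha G^2$. Since $N\alpha^3$ is small, the first ball contains $N$ disjoint
balls $x_i+\alpha\OO$. The field $u=R\alpha^{-1}\sum_iU((x-x_i)/\alpha)$ is an equilibrium for $f=-\Delta u$, and
$\|g\|_*^2=\|\nabla u\|_2^2=CN/\alpha\le G^2$. The fields $\phi_i=\alpha^{-3/2}\varphi((x-x_i)/\alpha)$ are
orthonormal in $\V_\alpha$, and $\l L(u)\phi_i,\phi_i\r_{\V_\alpha}\ge\alpha^{-2}$. This settles the case $n\le N$.

If $n>N$, add $n-N$ normalized solenoidal bumps with disjoint supports of diameter $cn^{-1/3}$ in the second ball,
where $u=0$. Each contributes at least $-Cn^{2/3}$ to the trace. Thus $\Lambda_n\ge N\alpha^{-2}-Cn^{5/3}$, which
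is positive for $n\le c\,(G^2/\alpha)^{3/5}$.
\end{proof}

\begin{remark}
Proposition \ref{prop:trace} concerns the method and is not a lower bound for the dimension. The true order of
$\dim_F\A_\alpha$ for $\alpha^2\lambda_1\Gr\ll1$ remains open. In particular, we do not know whether the dimension
stays bounded as $\alpha\to0$ for a fixed force.
\end{remark}

\begin{remark}
For a general domain, the threshold $G_0$ in Theorem \ref{thm:lower} depends on $\alpha$ through the constant in
Lemma \ref{lem:family}, which we have not estimated. We expect the threshold found for the ball to be valid in
every domain.
\end{remark}

\appendix
\section{Two lemmas on compact operators}

\noindent The first lemma is a variant of Kahan's argument \cite{Ka}.

\begin{lemma}\label{lem:kahan}
Let $\HH$ be compact and self-adjoint, and let $\BB$ be Hilbert-Schmidt, on a separable complex Hilbert space.
Let $\mu_j=\sigma_j-iE_j$ be the eigenvalues of $-i\HH+\BB$, and let $F(t)=(t-t_0)_+$ with $t_0>0$. Then
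\begin{align*}
\Big(\sum_jF(E_j)^2\Big)^{1/2}&\ge\|F(\HH)\|_\HS-\sqrt2\,\|\BB\|_\HS,\\
\sum_jF(E_j)\,\sigma_j&\ge\Re\Tr\big(F(\HH)\BB\big)-\sqrt2\,\|\BB\|_\HS^2 .
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that the space is finite-dimensional. Choose an orthonormal basis $\{e_k\}$ in which $-i\HH+\BB$ is
upper triangular. Put $\mathcal E=\operatorname{diag}(E_k)$ and $Y=\HH-\mathcal E$. The matrix $-iY+\BB$ is upper
triangular with real diagonal entries $\sigma_k$, and $Y$ is Hermitian. Hence
$$
|Y_{jk}|=|\BB_{jk}|\quad(j>k),\qquad Y_{kk}=\Im\BB_{kk},\qquad\sigma_k=\Re\BB_{kk},
$$
and so $\|Y\|_\HS\le\sqrt2\,\|\BB\|_\HS$. Let $\{\psi_j\}$ be an orthonormal eigenbasis of $\HH$, with eigenvalues
$t_j$. Since $F$ is $1$-Lipschitz,
$$
\|F(\HH)-F(\mathcal E)\|_\HS^2=\sum_{j,k}|F(t_j)-F(E_k)|^2|\l\psi_j,e_k\r|^2\le\|Y\|_\HS^2 .
$$
Both inequalities follow, because $\sum_kF(E_k)\sigma_k=\Re\Tr(F(\mathcal E)\BB)$.

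In general, compress both operators to the span of the first $n$ vectors of an orthonormal eigenbasis of $\HH$.
The compressions converge in norm as $n\to\infty$. Therefore the eigenvalues outside any neighborhood of the origin
converge, with their multiplicities. As $F$ is continuous and vanishes near $0$, the inequalities pass to the limit.
\end{proof}

The second lemma combines the subharmonicity of spectral functions \cite{Ve} with the two-constants theorem.

\begin{lemma}\label{lem:sub}
For each $\vartheta\in(0,1]$ there is $t_0\in(0,1)$ with the following property. Let $\TT(z)$ be a family of compact
operators, holomorphic near $\{|z|\le1\}$, with eigenvalues $\mu_j(z)$. For $s>0$, let
$$
\Phi(z)=\sum_j(\Re\mu_j(z)-s)_+ .
$$
If $\Phi(z)\le S$ for $|z|\le1$ and $\Phi(0)\ge\vartheta S$, then $\Phi(t)\ge\vartheta S/2$ for some real
$t\in[t_0,1]$.
\end{lemma}

\begin{proof}
Given $z_0$, choose a circle $|\mu|=\varrho<s$ that avoids the spectrum of $\TT(z_0)$. For $z$ near $z_0$, the
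eigenvalues outside this circle are the roots of a monic polynomial with holomorphic coefficients, as one sees from
the Riesz projection. They are continuous, and locally holomorphic off a discrete set. The function
$(\Re\mu-s)_+$ is convex. Thus $\Phi$ is continuous, and subharmonic off a discrete set, hence everywhere.

In the unit disc slit along $[t_0,1]$, the harmonic measure of the slit at the origin is
$$
\omega(t_0)=\frac2\pi\arcsin\frac{1-t_0}{1+t_0},
$$
which tends to $1$ as $t_0\to0$. Since $\Phi\ge0$, the maximum principle gives
$$
\vartheta S\le\Phi(0)\le\max_{[t_0,1]}\Phi+(1-\omega(t_0))S .
$$
It suffices to choose $t_0$ with $1-\omega(t_0)\le\vartheta/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A.~V. Babin and M.~I. Vishik, \emph{Attractors of evolution equations}, North-Holland, Amsterdam, 1992.

\bibitem{CZG} M. Coti Zelati and C.~G. Gal, \emph{Singular limits of Voigt models in fluid dynamics},
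J. Math. Fluid Mech. \textbf{17} (2015), 233--259; arXiv:1408.3497.

\bibitem{Dai} M. Dai, \emph{Floquet instability near a stationary Euler flow in 3D}, arXiv:2609.30401.

\bibitem{Fr} R.~L. Frank, \emph{Cwikel's theorem and the CLR bound}, J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem{FV} S. Friedlander and M.~M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible
fluid}, Phys. Rev. Lett. \textbf{66} (1991), 2204--2206.

\bibitem{Gav} A.~V. Gavrilov, \emph{A steady Euler flow with compact support}, Geom. Funct. Anal. \textbf{29} (2019),
190--197; arXiv:1810.08020.

\bibitem{He} M.~R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le
caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv.
\textbf{58} (1983), 453--502.

\bibitem{IKZ} A. Ilyin, V. Kalantarov and S. Zelik, \emph{Attractors and their dimensions for the 3D fractional
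Navier--Stokes--Voigt equations}, arXiv:2511.04783.

\bibitem{IZ} A. Ilyin and S. Zelik, \emph{Attractors for the Navier--Stokes--Voight equations and their dimension},
arXiv:2503.20760.

\bibitem{Ka} W. Kahan, \emph{Spectra of nearly Hermitian matrices}, Proc. Amer. Math. Soc. \textbf{48} (1975), 11--17.

\bibitem{KT} V.~K. Kalantarov and E.~S. Titi, \emph{Global attractors and determining modes for the 3D
Navier-Stokes-Voight equations}, Chin. Ann. Math. Ser. B \textbf{30} (2009), 697--714.

\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone and S. Zelik, \emph{Multi-vortices and lower bounds on the attractor
dimensions for 2D Navier--Stokes equations}, arXiv:2507.04645.

\bibitem{LT} E.~H. Lieb and W. Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of
matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A
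\textbf{3} (1991), 2644--2651.

\bibitem{Osk} A.~P. Oskolkov, \emph{The uniqueness and solvability in the large of boundary value problems for the
equations of motion of aqueous solutions of polymers}, Zap. Nauchn. Sem. LOMI \textbf{38} (1973), 98--136.

\bibitem{Ru} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J.
\textbf{160} (2011), 567--597.

\bibitem{T} R. Temam, \emph{Infinite-dimensional dynamical systems in mechanics and physics}, 2nd ed., Springer,
New York, 1997.

\bibitem{Ve} E. Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) \textbf{1}
(1968), 427--429.

\end{thebibliography}

\end{document}
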